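\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lma}{Lemma}

\newcommand{\SO}{\Sigma_O}
\newcommand{\SH}{\Sigma_H}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title[On Miao's localized Penrose inequality]{On a Short Proof of Miao's Localized Riemannian Penrose Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider a compact $3$-manifold of nonnegative scalar curvature that lies between an outermost horizon and a mean convex, metrically round sphere. Miao bounded the area of the horizon in terms of the area and the total mean curvature of the sphere. We give a short proof of this bound and of its equality statement. A finite neck makes the mean curvature almost constant, and one interpolation formula joins the neck to the manifold and to an exact Schwarzschild end. The result is smooth and has no new minimal surfaces, so the classical Riemannian Penrose Inequality applies to it directly.
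\end{abstract}

\maketitle

\section{Introduction}

The Riemannian Penrose Inequality bounds the mass of a time-symmetric initial data set from below by the size of its black holes. It is due to Huisken and Ilmanen \cite{HI} for one black hole and to Bray \cite{Bray} for several. In the form we need, it concerns a smooth, connected, complete, asymptotically flat $3$-manifold $M$ with one end and nonnegative scalar curvature. If $\partial M$ is compact and minimal, and $M$ has no closed minimal surfaces besides those in $\partial M$, then
\begin{equation}\label{RPI}
m_{ADM}(M)\ \ge\ \sqrt{\frac{|\partial M|}{16\pi}} .
\end{equation}
(See \cite[Theorem 1.4]{BL}; such a boundary is outer minimizing \cite[Section 4]{HI}. For $\partial M=\emptyset$ this is the positive mass theorem.)

Miao \cite{Miao} found a version of \eqref{RPI} for bounded regions. Following him, we call a compact, connected, orientable Riemannian $3$-manifold $\Omega$ a \emph{body surrounding horizons} if $\partial\Omega=\SO\sqcup\SH$, where
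\begin{enumerate}
\item[(a)] $\SO$ is diffeomorphic to $S^2$;
\item[(b)] $\SH$, which may be disconnected, is minimal;
\item[(c)] every closed minimal surface in $\Omega$ lies in $\SH$.
\end{enumerate}

\begin{thm}[Miao]\label{main}
Assume that a body surrounding horizons $\Omega$ has nonnegative scalar curvature, that the induced metric on $\SO$ is round, and that the outward mean curvature $H_O$ of $\SO$ is positive. Then
\begin{equation}\label{ineq}
m(\SO):=\sqrt{\frac{|\SO|}{16\pi}}
\left[1-\frac{1}{16\pi|\SO|}\left(\oint_{\SO}H_O\right)^{2}\right]
\ \ge\ \sqrt{\frac{|\SH|}{16\pi}} .
\end{equation}
The inequality is strict unless $H_O$ is constant.
\end{thm}

Theorem \ref{main} implies \eqref{RPI}, as explained in \cite{Miao}, so any proof must either use or reprove \eqref{RPI}. Like Miao, we use it. The task is the passage from \eqref{RPI} to \eqref{ineq}, and for this we need only textbook facts about elliptic and parabolic equations.

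The proof in \cite{Miao} attaches to $\Omega$ an infinite scalar flat end, built by the method of Bartnik \cite{Bartnik} and Shi and Tam \cite{ST}. It relies on their asymptotic analysis of this end and on a weighted monotonicity formula. The glued metric is only Lipschitz, so \eqref{RPI} must then be extended to it. This takes two area minimization arguments, a doubling, the mollification and conformal correction of \cite{Corner}, and a limit of areas of outermost minimal surfaces. The generalization by Lu and Miao \cite{LuM} follows the same route, quoting the Penrose inequality with corners from \cite{Miao, MM} (see \cite{AKM} for a recent approach to corners by potential theory). Miao and Piubello \cite[Section 2]{MP} replaced the weighted monotonicity by an application of H\"older's inequality, and still use the asymptotics of \cite{ST}.

We keep Bartnik's equation and the observation of \cite{MP}, and remove the other steps by two devices. First, we stop at a finite radius and continue with an exact Schwarzschild metric. A single energy identity finds a good radius, so no asymptotic expansion is needed. Second, we smooth the junctions by an explicit local formula that keeps the scalar curvature nonnegative and the leaves mean convex. The horizon then stays outermost, and no Penrose inequality with corners is needed.

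Both devices have precedents. Wang and Wei \cite{WW} use finite quasi-spherical necks, with Moser iteration, to turn integral bounds on the mean curvature into pointwise ones. Mantoulidis and Schoen \cite{MS} join mean convex collars to Schwarzschild ends and exclude minimal surfaces by the maximum principle; see also Miao and Xie \cite{MX} for boundaries of constant mean curvature. Local smoothing of corners is due to Brendle, Marques and Neves \cite{BMN} and B\"ar and Hanke \cite{BH}, among others, and Li and Mantoulidis \cite{LiM} gave a version that preserves mean convex foliations. Lemma \ref{glue} below is a special case of this principle, which we prove directly. None of these results is used.

Section \ref{review} recalls the curvature formulas. Theorem \ref{main} is proved in Section \ref{proof}: the neck is studied in Section \ref{neck}, and it is glued in Section \ref{apply}. Section \ref{discussion} contains two remarks.

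\section{Review of quasi-spherical metrics}\label{review}

Let $g=u^2dr^2+\gamma(r)$ be a metric on the product of an interval with $S^2$, and let a prime denote $\partial_r$. With respect to the normal $u^{-1}\partial_r$, the leaves $\{r=\mathrm{const}\}$ have second fundamental form $\gamma'/2u$. Their mean curvature $H$ therefore satisfies
\begin{equation}\label{lapse}
uH=\tfrac12\tr_\gamma\gamma' .
\end{equation}
The second variation formula and the Gauss equation give
\begin{equation}\label{scal}
\frac u2\,\Scal_g=F-H',\qquad
F:=uK_\gamma-\Delta_\gamma u-\frac{uH^2}{2}-\frac{|\gamma'|_\gamma^2}{8u},
\end{equation}
where $K_\gamma$ is the Gauss curvature of the leaf.

Let $\sigma$ be the unit round metric on $S^2$ and $\Delta$ its Laplacian. For a function $w(r,x)>0$, consider the quasi-spherical metric \cite{Bartnik}
\[
g[w]=\frac{r}{w^2}\,dr^2+r^2\sigma .
\]
For this metric, \eqref{lapse} and \eqref{scal} read
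\begin{equation}\label{qs}
uH=\frac2r,\qquad H=\frac{2w}{r^{3/2}},\qquad
\Scal=\frac{2w}{r^2}\left(w^{-1}-\Delta (w^{-1})-2w'\right).
\end{equation}
In the variable $w$, the scalar flat equation is thus autonomous. Its solution $w=\sqrt{r-2\mu}$ gives the Schwarzschild metric of mass $\mu\in\mathbb R$.

\section{Proof of Theorem \ref{main}}\label{proof}

Identify $\SO$ with $(S^2,R^2\sigma)$, and write $\bar f$ for the average of a function $f$ over $(S^2,\sigma)$. Guided by \eqref{qs}, we put $w_0=\frac12R^{3/2}H_O$. Then $\oint_{\SO}H_O=8\pi R^{1/2}\,\bar w_0$, so
\begin{equation}\label{mass}
2m(\SO)=R-\bar w_0^{\,2}.
\end{equation}

\subsection{An averaging property of quasi-spherical metrics}\label{neck}

\begin{prop}\label{avg}
The problem
\begin{equation}\label{pde}
2\,\partial_tw=w^{-1}-\Delta(w^{-1}),\qquad w(0,\cdot)=w_0,
\end{equation}
has a smooth positive solution on $[0,\infty)\times S^2$. Moreover,
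\begin{equation}\label{gain}
\sup_{t>0}\Big(\min_{S^2}w(t,\cdot)^2-t\Big)\ \ge\ \bar w_0^{\,2},
\end{equation}
with strict inequality if $w_0$ is not constant.
\end{prop}

\begin{proof}
The equation is $2\partial_tw=\operatorname{div}(w^{-2}\nabla w)+w^{-1}$. By standard parabolic theory (short time existence, Nash's H\"older estimate and the Schauder estimates; see \cite{LSU} or \cite[Chapter 15]{Taylor}), it has a smooth solution that continues as long as $w$ stays in a compact subset of $(0,\infty)$. Comparison with the solutions $\sqrt{t+c}$ gives
\begin{equation}\label{barrier}
t+a\le w^2\le t+b,\qquad a=\min w_0^2,\quad b=\max w_0^2 .
\end{equation}
So $w$ exists for all $t\ge0$.

Let $v=1/w$. Averaging \eqref{pde} gives $2\frac{d}{dt}\bar w=\bar v$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{mono}
\frac{d}{dt}\left(\bar w^2-t\right)=\bar w\,\bar v-1\ \ge\ 0,
\end{equation}
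with equality only when $w(t,\cdot)$ is constant. Hence $\bar w^2-t$ increases to a limit $L\ge\bar w_0^{\,2}$, and $L>\bar w_0^{\,2}$ if $w_0$ is not constant. Since $\min w^2\ge\bar w^2-\osc w^2$, it remains to find times $t_j\to\infty$ at which the oscillation $\osc w^2$ over $S^2$ tends to $0$.

Put $\tau=t+b$ and $E=\oint_{S^2}|\nabla v|^2$. We have $2\partial_tv=v^2\Delta v-v^3$, and $v^2\ge1/\tau$ by \eqref{barrier}. Integrating by parts,
\[
\frac{dE}{dt}=-\oint_{S^2}v^2(\Delta v)^2-3\oint_{S^2}v^2|\nabla v|^2
\ \le\ -\frac1\tau\left(\|\Delta v\|_{L^2}^2+3E\right).
\]
Thus $\frac{d}{dt}(\tau^3E)\le-\tau^2\|\Delta v\|_{L^2}^2$, and so $\int_0^\infty\tau^2\|\Delta v\|_{L^2}^2\,dt<\infty$. As $1/\tau$ is not integrable, $\tau^3\|\Delta v\|_{L^2}^2\to0$ along some sequence $t_j\to\infty$. On $S^2$, the $L^2$ elliptic estimate and the embedding $W^{2,2}\subset C^0$ give $\osc v\le C\|\Delta v\|_{L^2}$. Along $t_j$ we conclude that
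\[
\osc w^2=\osc v^{-2}\le2\tau^{3/2}\osc v\le2C\tau^{3/2}\|\Delta v\|_{L^2}\longrightarrow0 .
\]
The supremum in \eqref{gain} is therefore at least $L$.
\end{proof}

\subsection{Gluing and the Riemannian Penrose Inequality}\label{apply}

The idea of the next lemma is to interpolate the leaf metrics and the mean curvatures, and to recover $u$ from \eqref{lapse}. By \eqref{scal}, a fast drop in $H$ then produces enough scalar curvature to absorb all errors.

\begin{lma}\label{glue}
Let $g_\pm=u_\pm^2dr^2+\gamma_\pm(r)$ be smooth metrics of nonnegative scalar curvature, with $g_-$ defined on $(\rho-\epsilon,\rho]\times S^2$ and $g_+$ on $[\rho,\rho+\epsilon)\times S^2$. Suppose that at $r=\rho$
\[
\gamma_-=\gamma_+,\qquad u_-H_-=u_+H_+,\qquad H_->H_+>0 .
\]
Then for all small $\delta>0$ there is a smooth metric $g=u^2dr^2+\gamma(r)$ of nonnegative scalar curvature which equals $g_\pm$ for $\pm(r-\rho)\ge\delta$ and has $H>0$ for $|r-\rho|\le\delta$.
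\end{lma}

\begin{proof}
Translate $r$ so that $\rho=0$, and extend $u_\pm$ and $\gamma_\pm$ smoothly a little past $r=0$, in any way. Let $\chi(s)=\frac12+\frac12\tanh\left(\tan\frac{\pi s}{2}\right)$ for $|s|<1$, continued by $0$ to the left and by $1$ to the right. This function is smooth, and $d\chi/ds\ge\pi\chi(1-\chi)$. Put $\theta=\chi(r/\delta)$ and $\kappa=\frac{d\chi}{ds}(r/\delta)$. Then $\kappa$ is bounded independently of $\delta$, and
\begin{equation}\label{cut}
\theta'=\kappa/\delta,\qquad
\theta\le\kappa\ \text{ for } r\le0,\qquad
1-\theta\le\kappa\ \text{ for } r\ge0 .
\end{equation}
For $|r|\le2\delta$ define
\[
\gamma=(1-\theta)\gamma_-+\theta\gamma_+,\qquad
H=(1-\theta)H_-+\theta H_+,\qquad
u=\frac{\tr_\gamma\gamma'}{2H}.
\]
Below, $O(\cdot)$ refers to $C^2$ norms on the leaves, with constants independent of $r$ and $\delta$.

We first check that $u>0$. The tensor $D=\gamma_+'(0)-\gamma_-'(0)$ is trace free with respect to $\gamma_-(0)$, by \eqref{lapse} and the hypothesis $u_-H_-=u_+H_+$. Since $\gamma_+-\gamma_-=rD+O(\delta^2)$, we have
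\[
\gamma=\gamma_-(0)+O(\delta),\qquad
\gamma'=\gamma_-'(0)+\left(\theta+\frac{\kappa r}{\delta}\right)D+O(\delta).
\]
Hence $\gamma'=O(1)$ and $\frac12\tr_\gamma\gamma'=(u_-H_-)|_{r=0}+O(\delta)$. For small $\delta$, therefore, $\gamma$, $\tr_\gamma\gamma'$ and $H$ are uniformly positive. So $g=u^2dr^2+\gamma$ is a smooth metric, and by \eqref{lapse} its leaves have mean curvature $H$. It equals $g_\pm$ for $\pm r\ge\delta$.

Substitute $u=\tr_\gamma\gamma'/2H$ in \eqref{scal}. Then $F$ becomes a smooth function of $(\gamma,\gamma',H)$ and of their derivatives \emph{along the leaves} up to order two. By the bounds just obtained, these arguments stay in a fixed compact subset of its domain, for $g$ as well as for $g_\pm$. On that set $F$ is Lipschitz.

Let $-\delta\le r\le0$. By \eqref{cut} and $\gamma_+-\gamma_-=O(\delta)$, each of
\begin{gather*}
\gamma-\gamma_-=\theta(\gamma_+-\gamma_-),\qquad H-H_-=\theta(H_+-H_-),\\
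\gamma'-\gamma_-'=\theta(\gamma_+'-\gamma_-')+\frac\kappa\delta(\gamma_+-\gamma_-)
\end{gather*}
is $O(\kappa)$. So $|F-F_-|\le C\kappa$. Also $H'=H_-'-\frac\kappa\delta(H_--H_+)+O(\kappa)$. Now \eqref{scal} gives
\[
\frac u2\Scal_g\ \ge\ \frac{u_-}{2}\Scal_{g_-}+\kappa\left(\frac{H_--H_+}{\delta}-C\right).
\]
For small $\delta$ the right side is nonnegative, because $H_--H_+$ has a positive lower bound near $r=0$. For $0\le r\le\delta$, compare with $g_+$ instead and use $1-\theta\le\kappa$. This gives the same estimate with $u_+\Scal_{g_+}$ in place of $u_-\Scal_{g_-}$.
\end{proof}

\begin{prop}\label{bound}
Let $\Omega$ be as in Theorem \ref{main} and let $w$ solve \eqref{pde}. For every $T>0$,
\begin{equation}\label{finite}
2\sqrt{\frac{|\SH|}{16\pi}}\ \le\ R+T-\min_{S^2}w(T,\cdot)^2 .
\end{equation}
\end{prop}

\begin{proof}
Choose a smooth function $r$ near $\SO$ that equals $R$ on $\SO$ and has outward normal derivative $RH_O/2$ there. The flow of $\nabla r/|\nabla r|^2$ identifies a collar of $\SO$ with $(R-\epsilon,R]\times S^2$, on which the metric is $u^2dr^2+\gamma(r)$ with $u=1/|\nabla r|$. At $r=R$ we have $\gamma=R^2\sigma$ and $uH=2/R$. Take $\epsilon$ so small that all leaves of the collar have $H>0$.

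Fix $0<\lambda<1$ and put $\rho=R+\lambda^2T$. Attach $[R,\infty)\times S^2$ to this collar, and call the resulting manifold $M$. On $R\le r\le\rho$ use the metric $g[w_\lambda]$, where
\[
w_\lambda(r,x)=\lambda\,w\big(\lambda^{-2}(r-R),x\big).
\]
This rescaling preserves the equation in \eqref{pde}, so $g[w_\lambda]$ is scalar flat by \eqref{qs}. On $r\ge\rho$ use the Schwarzschild metric $g[\sqrt{r-2\mu}\,]$, with $\mu$ defined by
\[
\sqrt{\rho-2\mu}=\lambda^2\min_{S^2}w(T,\cdot).
\]

At each of the two junctions, both sides have $\gamma=r^2\sigma$ and $uH=2/r$. At $r=R$ the mean curvature drops from $H_O$ to $\lambda H_O$. At $r=\rho$ it drops from $2\rho^{-3/2}\lambda\,w(T,\cdot)$ to $2\rho^{-3/2}\lambda^2\min w(T,\cdot)$. So Lemma \ref{glue} applies at both, and we take $\delta<\epsilon$ small. We obtain a smooth complete metric on $M$ with nonnegative scalar curvature, which is Schwarzschild of mass $\mu$ outside a compact set. Every leaf in $U=\{r>R-\epsilon\}$ has $H>0$, and near $M\setminus U$ the metric is still that of $\Omega$.

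Let $S$ be a closed minimal surface in $M$. If $S$ met $U$, then $r$ would attain a maximum on $S\cap U$. At that point $S$ is tangent to a leaf, so $\Delta_Sr=|\nabla r|\,H>0$, which is impossible. Hence $S$ is a minimal surface of $\Omega$, and $S\subset\SH=\partial M$ by (c). We may therefore apply \eqref{RPI} to $M$:
\[
2\sqrt{\frac{|\SH|}{16\pi}}\ \le\ 2\mu=R+\lambda^2T-\lambda^4\min_{S^2}w(T,\cdot)^2 .
\]
Letting $\lambda\to1$ in this numerical inequality gives \eqref{finite}.
\end{proof}

To complete the proof of Theorem \ref{main}, take the infimum over $T$ in \eqref{finite}. By \eqref{gain} and \eqref{mass},
\[
2\sqrt{\frac{|\SH|}{16\pi}}\ \le\ R-\bar w_0^{\,2}=2m(\SO).
\]
By Proposition \ref{avg}, the inequality is strict unless $w_0$, and hence $H_O$, is constant. \hfill$\Box$

\section{Some discussion}\label{discussion}

The quantity in \eqref{mono} has a direct meaning. By the computation that gave \eqref{mass}, the leaf $\Sigma_r$ of the neck with $\lambda=1$ satisfies $2m(\Sigma_r)=r-\bar w^2$, where $t=r-R$. So \eqref{mono} says that $m(\Sigma_r)$ is non-increasing, as observed in \cite{MP}. Keeping the limit $L$ in the proof of Proposition \ref{avg} also bounds the deficit in \eqref{ineq}:
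\[
m(\SO)-\sqrt{\frac{|\SH|}{16\pi}}\ \ge\ \frac12\int_0^\infty\left(\bar w\,\bar v-1\right)dt .
\]
The right side depends only on $R$ and $H_O$.

Miao asked whether equality in \eqref{ineq} forces $\Omega$ to be a rotationally symmetric region of a Schwarzschild manifold. That question goes beyond Theorem \ref{main}, and our argument does not address it. For this rigidity problem see Shi, Wang and Yu \cite{SWY} and Lu and Miao \cite{LuM2}.

\end{document}
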